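\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cST}{\mathcal{ST}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{NNTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[The stable graph formula for Masur--Veech volumes]
{A short proof of the stable graph formula for Masur--Veech volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

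\begin{abstract}
We give a short proof of the formula of Delecroix, Goujard, Zograf and
Zorich for the Masur--Veech volume of the moduli space $\cQ_{g,n}$ of
quadratic differentials, including the contribution of each stable graph
and of each vector of cylinder heights. Beyond elementary analysis, the
only result we quote is Kontsevich's identity of rational functions for
trivalent ribbon graphs.

We never count the integer metrics on an individual ribbon graph. We
write the number of square-tiled surfaces as a Riemann sum of a bounded
function over a linear subspace, and then replace the subspace by a thin
slab. Simple poles are obtained by sending variables in Kontsevich's
identity to infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main theorem}

\subsection{Masur--Veech volume of the principal stratum}

Fix nonnegative integers $g,n$ with $2g+n>3$, and put
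$$
d=6g-6+2n\,,\qquad \ell=4g-4+n\,.
$$
Let $\cQ_{g,n}$ be the moduli space of quadratic differentials on curves
of genus $g$ that are holomorphic except for at most simple poles at $n$
labeled points. Its complex dimension is $d$. The differentials with
exactly $\ell$ simple zeroes and $n$ simple poles form the
\textit{principal stratum}, which has full measure.

A \textit{square-tiled surface} is a closed connected surface made of
finitely many equal squares, whose sides are glued in pairs by maps
$z\mapsto\pm z+c$. It carries the quadratic differential $dz^2$. Let
$\cST(L)$ be the set of isomorphism classes of square-tiled surfaces in
the principal stratum with at most $L$ squares, all zeroes and poles
being labeled. These surfaces are the lattice points in period
coordinates, so counting them measures the volume introduced by
H.~Masur~\cite{Masur} and W.~Veech~\cite{Veech}. As in~\cite{DGZZ}, we
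take the definition in the form
\begin{equation}
\label{eq:def:Vol}
\Vol\cQ_{g,n}=2d\cdot\lim_{N\to\infty}\frac{\card\cST(2N)}{N^d}\,.
\end{equation}
The existence of the limit will follow from the proof. We use the side of
a square as the unit of length, and write $\N=\{1,2,\dots\}$ and
$\R_+=(0,\infty)$.

\subsection{Square-tiled surfaces and their stable graphs}

A \textit{stable graph} of type $(g,n)$ is a connected graph $\Gamma$
with $n$ labeled legs and an integer $g_v\ge0$ at each vertex $v$, such
that
$$
2g_v-2+n_v>0\quad\text{for all }v\,,\qquad
\sum_{v\in V(\Gamma)} (2g_v-2+n_v)=2g-2+n\,.
$$
Here $n_v$ is the valence of $v$, legs included. Isomorphisms preserve
genera and labels and act on half-edges, so reversing a loop is a
nontrivial automorphism. The finite set of isomorphism classes is denoted
by $\cG_{g,n}$.

On a surface $S\in\cST(L)$, a horizontal ray leaving a singularity runs
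along sides of squares, and therefore ends at a singularity. The
connected components of the union of these segments are the
\textit{layers} of $S$. Their complement is a disjoint union of
horizontal cylinders of integer perimeters and heights. The graph
$\Gamma(S)$ has a vertex for each layer, an edge for each cylinder and a
leg for each pole; $g_v$ is the genus of a small neighborhood of the
layer. This graph is stable by~\eqref{eq:Euler} below.

Let $\Gamma\in\cG_{g,n}$, and let $A\subset\N^{E(\Gamma)}$ be any set of
vectors of heights. If $\Gamma(S)\simeq\Gamma$, let $w(S)$ be the
proportion of isomorphisms $\Gamma\to\Gamma(S)$ for which the heights of
the cylinders of $S$ form a vector in $A$. Otherwise let $w(S)=0$. Define
\begin{equation}
\label{eq:def:Vol:Gamma}
\Vol(\Gamma,A)=2d\cdot\lim_{N\to\infty}\frac{1}{N^d}
\sum_{S\in\cST(2N)}w(S)\,.
\end{equation}
For $A=\N^{E(\Gamma)}$ this is the contribution $\Vol(\Gamma)$ of all
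surfaces with stable graph $\Gamma$. For $A=\{H\}$ we write
$\Vol(\Gamma,H)$. The weight $w$ only serves to share a surface equally
among the vectors $H$ that describe it; it is $0$ or $1$ whenever $A$ is
invariant under $\Aut\Gamma$.

\subsection{Ribbon graphs and Kontsevich polynomials}

In this subsection and in Section~\ref{ss:leaves} the genus $g$ is
arbitrary. For $2g-2+m>0$ and $s_1+\dots+s_m=3g-3+m$ write
$\langle\tau_{s_1}\cdots\tau_{s_m}\rangle
=\int_{\overline{\cM}_{g,m}}\psi_1^{s_1}\cdots\psi_m^{s_m}$, and set
\begin{equation}
\label{eq:N}
N_{g,m}(b_1,\dots,b_m)=\frac{1}{2^{5g-6+2m}}
\sum_{|s|=3g-3+m}\langle\tau_{s_1}\cdots\tau_{s_m}\rangle
\prod_{i=1}^m\frac{b_i^{2s_i}}{s_i!}\,.
\end{equation}

Let $\cR_{g,m,r}$ be the set of isomorphism classes of connected ribbon
graphs of genus $g$ with $m$ labeled faces and $r$ labeled univalent
vertices (\textit{leaves}), all other vertices being trivalent.
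Automorphisms preserve the labels. We call the edges of a ribbon graph
\textit{arcs}, to distinguish them from the edges of a stable graph. By
Euler's formula, every $G\in\cR_{g,m,r}$ satisfies
\begin{equation}
\label{eq:Euler}
\card\{\text{vertices of }G\}=2\,(2g-2+m+r)\,.
\end{equation}

\begin{NNTheorem}[{Kontsevich~\cite[\S3.1]{Kontsevich}}]
Let $m\ge1$, $2g-2+m>0$ and $\lambda_1,\dots,\lambda_m>0$. For an arc
$a$ whose two sides lie in the faces $i$ and $j$, possibly equal, put
$\lambda(a)=\lambda_i+\lambda_j$. Then
\begin{equation}
\label{eq:Kontsevich}
\sum_{|s|=3g-3+m}\langle\tau_{s_1}\cdots\tau_{s_m}\rangle
\prod_{i=1}^m\frac{(2s_i-1)!!}{\lambda_i^{2s_i+1}}
=\sum_{G\in\cR_{g,m,0}}\frac{2^{2g-2+m}}{|\Aut G|}
\prod_{a}\frac{1}{\lambda(a)}\,.
\end{equation}
\end{NNTheorem}

In~\cite{Kontsevich} the exponent $2g-2+m$ appears as the number of arcs
minus the number of vertices. See also~\cite{Zvonkine} for details of the
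geometric part of the proof. Identity~\eqref{eq:Kontsevich} is how
$\psi$-classes enter, both here and in~\cite{DGZZ}. It involves neither
integer lengths nor leaves.

\subsection{The volume formula}

Attach a variable $b_e$ to each edge $e$ of $\Gamma\in\cG_{g,n}$. For a
vertex $v$, let $b_v$ be the list containing $b_e$ for each half-edge of
an edge $e$ at $v$, and $0$ for each leg at $v$. Put
\begin{equation}
\label{eq:P}
P_\Gamma(b)=\frac{2^{d+1}\,\ell!}{(d-1)!}\cdot
\frac{1}{2^{|V(\Gamma)|-1}\,|\Aut\Gamma|}\cdot
\prod_{e\in E(\Gamma)}b_e\prod_{v\in V(\Gamma)}N_{g_v,n_v}(b_v)\,.
\end{equation}
This polynomial is homogeneous of degree $d-|E(\Gamma)|$. Define linear
forms $\cY(H)$ and $\cZ$ by their values on monomials with all $m_e\ge1$:
$$
\cY(H)\Big(\prod_e b_e^{m_e}\Big)=\prod_e\frac{m_e!}{H_e^{m_e+1}}\,,
\qquad
\cZ\Big(\prod_e b_e^{m_e}\Big)=\prod_e m_e!\,\zeta(m_e+1)\,.
$$
Thus $\cZ=\sum_H\cY(H)$, where $H$ runs over $\N^{E(\Gamma)}$.

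\begin{Theorem}[{Delecroix--Goujard--Zograf--Zorich~\cite[\S1.4]{DGZZ}}]
\label{th:volume}
Let $2g+n>3$. For every $\Gamma\in\cG_{g,n}$ and every
$A\subset\N^{E(\Gamma)}$ the limit~\eqref{eq:def:Vol:Gamma} exists, and
\begin{equation}
\label{eq:main}
\Vol(\Gamma,A)=\sum_{H\in A}\cY(H)(P_\Gamma)\,.
\end{equation}
In particular, $\Vol(\Gamma,H)=\cY(H)(P_\Gamma)$,
$\Vol(\Gamma)=\cZ(P_\Gamma)$, and
$$
\Vol\cQ_{g,n}=\sum_{\Gamma\in\cG_{g,n}}\cZ(P_\Gamma)\,.
$$
\end{Theorem}

The last three formulae are those of~\cite{DGZZ}. The set $A$ lets us
prove them together.

\begin{Remark}
\label{rm:comparison}
The proof in~\cite{DGZZ} extends the genus zero argument of J.~Athreya,
A.~Eskin and A.~Zorich~\cite{AEZ}. It first finds an asymptotic counting
function for each layer, and then sums the product of these functions.
We keep the decomposition into cylinders but use no such counting
functions. This removes four ingredients.
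\begin{enumerate}
\item
The lattice form of Kontsevich's theorem, whose lower order terms are
understood through P.~Norbury's quasi-polynomials~\cite{Norbury}. A loop
of $\Gamma$ requires that form on a wall $b_i=b_j$, where counts of
metric ribbon graphs can jump; see Appendix~\ref{a:examples} and the work
of E.~Duryev, \'E.~Goujard and I.~Yakovlev~\cite{DGY}. We need only an
equality of measures, which we integrate over a thin slab.
\item
The recursion in the number of leaves~\cite[Lemma~3.5]{AEZ} and its
comparison with the string equation. We let $\lambda_i\to\infty$
in~\eqref{eq:Kontsevich}. This also covers planar layers with one or two
faces, for which there is no trivalent graph to start a recursion from.
\item
The parity condition at each layer and the resulting sublattice of
perimeters. We compute a single index, which always equals $2$.
\item
The summation over heights~\cite[Lemma~3.7]{AEZ}, with its exchange of an
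infinite sum and a limit. We combine heights and twists into one function
that is bounded by $1$.
\end{enumerate}
\end{Remark}

\begin{Remark}
Several of our tools have precedents. Counting surfaces by cylinder
diagrams goes back to A.~Zorich~\cite{Zorich}. The surfaces with a given
diagram and given heights are treated as lattice points of a polyhedron
in~\cite{DGZZ16}, and F.~Arana-Herrera and A.~Calderon~\cite{AHC} compare
such counts with the Kontsevich measure. Trading a small face for a
vertex is a known idea in the study of combinatorial classes;
see~\cite{DIZ,AC,Mondello}. For a single ribbon graph, the index $2$ in
Lemma~\ref{lm:matching}(a) is familiar from~\cite{Norbury}, and arcs
whose length is determined by the perimeters, which underlie
Lemma~\ref{lm:matching}(b), are studied in~\cite{DGY}.
\end{Remark}

\begin{Remark}
A second route to the formula passes through hyperbolic geometry. It
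rests on M.~Mirzakhani's work~\cite{Mirzakhani:earthquake,
Mirzakhani:growth}, with normalizations found by
F.~Arana-Herrera~\cite{AH} and by L.~Monin and
V.~Telpukhovskiy~\cite{MT}; see also~\cite{ABCDGLW}. D.~Chen,
M.~M\"oller and A.~Sauvaget~\cite{CMS} obtained a different expression
for the total volume by algebraic geometry. Extensions to strata with
zeroes of odd orders are given in~\cite{DGY,MP}. None of these results is
used below.
\end{Remark}

\subsection{Structure of the paper}

In Section~\ref{ss:diagrams} we write the count of surfaces as a Riemann
sum. In Section~\ref{ss:matching} we show how to replace it by an
integral over a slab, and in Section~\ref{ss:leaves} we compute the
measure to be integrated. The theorem is proved in
Section~\ref{ss:proof}. Appendix~\ref{a:examples} contains two examples,
which the proof does not use.

\section{Proof of the volume formula}

The stable graph without edges corresponds to no surface. Its polynomial
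vanishes, because $N_{g,n}$ has no constant term. From now on we fix
$\Gamma\in\cG_{g,n}$ with $k\ge1$ edges and vertex set $V$, and a set
$A\subset\N^k$. We name the two halves of each edge $e^+$ and $e^-$.

\subsection{Cylinder diagrams}
\label{ss:diagrams}

A \textit{diagram} $D$ is a choice, for each $v\in V$, of a ribbon graph
$G_v\in\cR_{g_v,n_v-r_v,r_v}$, where $r_v$ is the number of legs at $v$.
We label the leaves of $G_v$ by these legs, and its faces by the
half-edges $e^\pm$ at $v$. There are finitely many diagrams. Put
$\Aut D=\prod_v\Aut G_v$. By~\eqref{eq:Euler}, a diagram has
$4g-4+2n=\ell+n$ vertices, of which $n$ are leaves. Hence it has
$(3\ell+n)/2=d$ arcs.

Let $x\in\R^d$ assign a length to each arc of $D$. The perimeter $p_h(x)$
of a face $h$ is the sum of the lengths of the sides of arcs that bound
it. Define linear maps $\R^d\to\R^k$ by
$$
p^\pm(x)=\big(p_{e^\pm}(x)\big)_{e\in E(\Gamma)}\,,\qquad
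M_D=p^+-p^-\,.
$$
Cylinders can be glued in exactly when $M_Dx=0$. For $b\in\R_+^k$ put
\begin{equation}
\label{eq:F}
F(b)=b_1\cdots b_k\cdot\card\{H\in A\,:\,H\cdot b\le1\}\,.
\end{equation}
Each $H_e$ here takes at most $1/b_e$ values. Therefore $0\le F\le1$, and
$F$ vanishes outside $(0,1]^k$. Let $f_D(x)=F(p^-(x))$ for $x\in\R_+^d$,
and $f_D(x)=0$ for all other $x\in\R^d$.

\begin{Lemma}
\label{lm:count}
As $L\to\infty$,
\begin{equation}
\label{eq:count}
\sum_{S\in\cST(L)}w(S)=\frac{\ell!}{|\Aut\Gamma|}
\sum_D\frac{L^k}{|\Aut D|}\sum_{x\in\Z^d\cap\ker M_D}f_D(x/L)+o(L^d)\,.
\end{equation}
\end{Lemma}

\begin{proof}
To build a surface we choose a diagram $D$, one of the $\ell!$ labelings
of its trivalent vertices, and lengths $x\in\N^d\cap\ker M_D$. This fixes
the perimeters $b=p^-(x)$. For each edge $e$ we then choose the height
$H_e$ of the cylinder and one of its $b_e$ twists. The surface has
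$H\cdot b$ squares. So the number of choices of twists and of $H\in A$
that give at most $L$ squares is $L^kF(b/L)=L^kf_D(x/L)$.

Conversely, to read such data from $S$ we choose one of the
$w(S)\,|\Aut\Gamma|$ isomorphisms $\Gamma\to\Gamma(S)$ with heights in
$A$. This determines $D$. We then choose one of the $|\Aut D|$ compatible
identifications of the graphs $G_v$ with the layers. Two choices give the
same data exactly when they differ by an automorphism of $S$. The group
$\Aut S$ acts freely on the choices, since an automorphism fixing a
half-arc is the identity. Hence the main term in~\eqref{eq:count} equals
$\sum_S w(S)/|\Aut S|$.

It remains to see that $o(L^d)$ surfaces have a nontrivial automorphism.
Such an automorphism fixes every singularity, as these are labeled, and
fixes no half-arc. So $n=0$, and it permutes the three half-arcs at each
zero cyclically. Then $x$ is constant on each layer, which leaves
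$O(L^{|V|+k})$ surfaces because $F\le1$. For $n=0$ we have $g\ge2$, and
stability gives $|V|+k\le(2g-2)+(3g-3)<d$.
\end{proof}

\subsection{Matching conditions on the perimeters}
\label{ss:matching}

\begin{Lemma}
\label{lm:matching}
Let $D$ be any diagram.
\begin{enumerate}
\item[(a)] The subgroup $M_D(\Z^d)$ has index $2$ in $\Z^k$.
\item[(b)] No coordinate $x_a$ vanishes identically on $\ker M_D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call two faces \textit{neighbors} if they are the two sides of an arc, or
if they are $e^+$ and $e^-$ for an edge $e$. Since $\Gamma$ and all $G_v$
are connected, any two faces are joined by a chain of neighbors.

(a) Identify the face $e^\pm$ with $\pm$ the $e$-th basis vector of
$\Z^k$. Then $\Z^k/M_D(\Z^d)$ is the abelian group generated by the
faces, with relations $h+h'=0$ for all neighbors $h,h'$. By
connectedness, any one face $h$ generates it. Going once around a vertex,
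which has odd valence, gives $h=-h$. Sending every face to $1\in\Z/2\Z$
respects the relations, so the group is $\Z/2\Z$.

(b) Suppose that $x_a$ vanishes on $\ker M_D$. Then
$x_a=\sum_h\theta_h\,p_h(x)$ on $\R^d$, for some real numbers with
$\theta_{e^-}=-\theta_{e^+}$. Comparing coefficients, the values of
$\theta$ on the two sides of an arc add up to $1$ for the arc $a$, and to
$0$ for every other arc. These equations determine the values of $\theta$
in the corners around each vertex:
$$
\begin{array}{ll}
(0)\ \text{ or }\ (0,0,0)
&\text{if no end of $a$ is at the vertex,}\\[2pt]
(\tfrac12)\ \text{ or }\ (\tfrac12,\tfrac12,-\tfrac12)
&\text{if exactly one end of $a$ is there,}\\[2pt]
(1,0,0)
&\text{if both ends of $a$ are there.}
\end{array}
$$
Every face has a corner. If $a$ is a loop, $\theta$ therefore takes the
value $1$ but not $-1$, contrary to $\theta_{e^-}=-\theta_{e^+}$. If $a$
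is not a loop, $\theta$ takes the value $\frac12$. The values on
neighbors add up to an integer, so all values lie in $\frac12+\Z$. Then
every vertex of $D$ is an end of $a$. This is impossible, since $D$ has
$4g-4+2n\ge4$ vertices.
\end{proof}

The next lemma expresses a lattice sum over a subspace as an integral
over a thin slab adjacent to it.

\begin{Lemma}
\label{lm:slab}
Let $M\colon\R^d\to\R^k$ be a linear map such that $M(\Z^d)$ is a
subgroup of finite index $\kappa$ in $\Z^k$. Let $f\colon\R^d\to\R$ be a
bounded Borel function that is continuous at almost every point of
$\ker M$. Assume that $\{f\ne0\}\cap M^{-1}([0,1]^k)$ is bounded. Then
both of the following limits exist, and
$$
\lim_{L\to\infty}\frac{1}{L^{d-k}}\sum_{x\in\Z^d\cap\ker M}f(x/L)
=\lim_{\epsilon\to0^+}\frac{\kappa}{\epsilon^k}
\int_{Mx\in[0,\epsilon]^k}f(x)\,dx\,.
$$
\end{Lemma}

\begin{proof}
The group $\Z^d\cap\ker M$ is a direct summand of $\Z^d$. After a change
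of basis of $\Z^d$ we may write $x=(y,z)\in\R^{d-k}\times\R^k$ and
$Mx=Bz$, with $|\det B|=\kappa$. The two expressions become
$$
\int_{\R^{d-k}} f\big(\lfloor Ly\rfloor/L,\,0\big)\,dy
\qquad\text{and}\qquad
\int_{[0,1]^k}\int_{\R^{d-k}} f\big(y,\,\epsilon B^{-1}u\big)\,dy\,du\,.
$$
By dominated convergence both tend to $\int f(y,0)\,dy$.
\end{proof}

\subsection{Ribbon graphs with leaves}
\label{ss:leaves}

For $G\in\cR_{g,m,r}$, let $\mu_G$ be the image on $\R_+^m$ of Lebesgue
measure on positive arc lengths under the perimeter map.

\begin{Lemma}
\label{lm:leaves}
For $m\ge1$, $r\ge0$ and $2g-2+m+r>0$,
$$
\sum_{G\in\cR_{g,m,r}}\frac{\mu_G}{|\Aut G|}
=\frac12\,N_{g,m+r}(b_1,\dots,b_m,0,\dots,0)\,db\,.
$$
\end{Lemma}

\begin{proof}
By uniqueness of the Laplace transform, it suffices to show that for all
$\lambda\in\R_+^m$
\begin{equation}
\label{eq:Laplace}
\sum_{G\in\cR_{g,m,r}}\frac{1}{|\Aut G|}\prod_a\frac1{\lambda(a)}
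=\frac12\int_{\R_+^m}\exp(-\lambda\cdot b)\,
N_{g,m+r}(b,0,\dots,0)\,db\,.
\end{equation}
The Laplace transform of $b_i^{2s}/s!$ is
$2^s(2s-1)!!/\lambda_i^{2s+1}$. So for $r=0$ this is
identity~\eqref{eq:Kontsevich} divided by $2^{2g-2+m}$.

To pass from $(m,r)$ with $m\ge2$ to $(m-1,r+1)$,
multiply~\eqref{eq:Laplace} by $\lambda_m$ and let $\lambda_m\to\infty$.
On the right, this removes the integration over $b_m$ and sets $b_m=0$.
On the left, the term of $G$ tends to $0$ unless only one arc $a$ borders
the face $m$. Since $G$ has another face, this happens exactly when the
face $m$ is the inside of a loop $a$ at a trivalent vertex. In that case
$\lambda_m/\lambda(a)\to1$, so the limit erases the loop and leaves a new
leaf. Erasing the loop is a bijection from these graphs to
$\cR_{g,m-1,r+1}$; its inverse attaches a loop to the last leaf. The
automorphism groups before and after are trivial, since they fix the
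remaining half-arc at that vertex. We obtain~\eqref{eq:Laplace} for
$(m-1,r+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:volume}}
\label{ss:proof}

We apply Lemma~\ref{lm:slab} to $M_D$ and $f_D$, with $\kappa=2$ by
Lemma~\ref{lm:matching}(a). The function $f_D$ is bounded. If
$f_D(x)\ne0$ and $M_Dx\in[0,1]^k$, then all perimeters are at most $2$,
so $x\in(0,2]^d$. Near any point of $\R_+^k$ only finitely many $H$ occur
in~\eqref{eq:F}. Hence $f_D$ is continuous outside the countably many
hyperplanes $x_a=0$ and $H\cdot p^-(x)=1$. None of these contains
$\ker M_D$: the former by Lemma~\ref{lm:matching}(b), the latter because
they miss the origin. So they meet $\ker M_D$ in a null set, and the
lemma applies. Together with Lemma~\ref{lm:count} it gives
\begin{equation}
\label{eq:limit}
\lim_{L\to\infty}\frac1{L^d}\sum_{S\in\cST(L)}w(S)
=\frac{2\,\ell!}{|\Aut\Gamma|}\,\lim_{\epsilon\to0^+}I(\epsilon)\,,
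\end{equation}
where
$$
I(\epsilon)=\frac{1}{\epsilon^k}\sum_D\frac{1}{|\Aut D|}
\int_{M_Dx\in[0,\epsilon]^k}f_D(x)\,dx\,.
$$

On $\R_+^d$, both $f_D$ and $M_D$ depend only on the perimeters
$(p^+,p^-)$. Take the product of Lemma~\ref{lm:leaves} over $v\in V$. It
shows that the weighted sum over $D$ of the images of $dx$ is
$2^{-|V|}\,W(p^+,p^-)\,dp^+dp^-$. Here $W$ is the polynomial
$\prod_vN_{g_v,n_v}$, evaluated at $p_h$ for each face $h$ and at $0$ for
each leg. Substituting $p^-=b$ and $p^+=b+\epsilon u$, we get
$$
I(\epsilon)=\frac{1}{2^{|V|}}\int_{[0,1]^k}\int_{\R_+^k}
F(b)\,W(b+\epsilon u,b)\,db\,du\,.
$$
This is a polynomial in $\epsilon$, and
$W(b,b)=\prod_vN_{g_v,n_v}(b_v)$. Now put $L=2N$ in~\eqref{eq:limit}.
By~\eqref{eq:F} and~\eqref{eq:P},
\begin{align*}
\Vol(\Gamma,A)
&=\frac{2d\cdot2^d\cdot\ell!}{2^{|V|-1}\,|\Aut\Gamma|}
\int_{\R_+^k}F(b)\prod_{v\in V}N_{g_v,n_v}(b_v)\,db\\
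&=\sum_{H\in A}\ d!\int_{b\in\R_+^k,\ H\cdot b\le1}P_\Gamma(b)\,db\,.
\end{align*}
Each monomial $\prod_eb_e^{m_e}$ of $P_\Gamma$ has $\sum_e(m_e+1)=d$, so
Dirichlet's integral gives
$$
d!\int_{b\in\R_+^k,\ H\cdot b\le1}\ \prod_e b_e^{m_e}\,db
=\prod_e\frac{m_e!}{H_e^{m_e+1}}\,.
$$
This proves~\eqref{eq:main}. The formula for $\Vol\cQ_{g,n}$ follows by
taking $A=\N^{E(\Gamma)}$ and summing over the finite set $\cG_{g,n}$.
\qed

\appendix

\section{Two examples in genus one}
\label{a:examples}

Let $\Gamma$ consist of one vertex of genus $0$, one loop and $n$ legs.

\subsection{Two poles}
Here $d=4$ and $\ell=|\Aut\Gamma|=2$. From
$N_{0,4}(b,b,0,0)=b^2/2$ we get $P_\Gamma=\frac83b^3$, so
Theorem~\ref{th:volume} gives $\Vol(\Gamma)=16\,\zeta(4)$.

We can check this directly. The perimeters can match only if the two
leaves lie in different faces. There are two such diagrams. Each is a
circle made of two arcs $x_1,x_2$, with arcs $x_3,x_4$ attached on
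opposite sides, and $M_Dx=2(x_3-x_4)$. The equation $x_1+x_2+2x_3=b$ has
$b^2/4+O(b)$ solutions in positive integers. By Lemma~\ref{lm:count}, the
number of surfaces with at most $2N$ squares is asymptotic to
$$
2\sum_{bH\le2N}\frac{b^3}{4}\sim2\,\zeta(4)\,N^4\,.
$$
Multiplying the coefficient by $2d=8$ gives $16\,\zeta(4)$ again.

\subsection{One pole}
The case $(g,n)=(1,1)$ is excluded from the theorem. Each of its two
diagrams is a loop $x_1$ with one arc $x_2$ attached, and
$M_Dx=\pm2x_2$. So Lemma~\ref{lm:matching}(b) fails. There are no
surfaces, although $N_{0,3}(b,b,0)=1$ and $P_\Gamma\ne0$. Thus
Lemma~\ref{lm:matching}(b) cannot be omitted from the argument, and the
hypothesis $2g+n>3$ is what allows the polynomials to be evaluated at
equal perimeters.

\end{document}
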